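\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\triv}{\mathbbm{1}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\cupm}{\mathrm{cup}}
\newcommand{\capm}{\mathrm{cap}}

\begin{document}

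\title[Temperley--Lieb algebras of surfaces]{Homological stability for the Temperley--Lieb algebras of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E40, 57K31; Secondary 16E10, 20G42}
\keywords{Homological stability, Temperley--Lieb algebras, skein algebras, noncommutative resolutions}

\begin{abstract}
We prove that the Temperley--Lieb algebras of every compact connected oriented surface with boundary are homologically stable, over any ring and at any parameter, and that their stable homology is that of a quantum torus. The range has gradient $1$, does not depend on the surface, and is sharp. If the number of strands is at least the first Betti number, and is odd or the loop parameter is invertible, then the comparison holds in every degree. Over fields of characteristic other than $2$, the same method gives noncommutative resolutions of the Kauffman bracket skein algebras of these surfaces, roots of unity included.
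\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring with unit. A sequence of $R$-algebras
$$\Lambda_1\to\Lambda_2\to\Lambda_3\to\cdots,$$
acting compatibly on a right module $M$ and a left module $N$, is \emph{homologically stable} if for each $d$ the map
$$\Tor^{\Lambda_n}_d(M,N)\to\Tor^{\Lambda_{n+1}}_d(M,N)$$
is an isomorphism for all large $n$. For augmented algebras one usually takes both modules to be the trivial module $\triv$.

Stability is known for Iwahori--Hecke algebras \cite{Hep}, Temperley--Lieb algebras \cite{BH}, Brauer algebras \cite{BHP21} and partition algebras \cite{BHP23}. Sroka \cite{Sro} studied the Temperley--Lieb algebras one $n$ at a time, through an explicit resolution. Boyde \cite{Boy} made this into a general method, and used it to pass from the disc to the annulus. For braid groups, the disc and the annulus are the first cases of a stability theorem for all surfaces with boundary \cite{McD}. We prove the corresponding theorem for Temperley--Lieb algebras. On a general surface a product of two basis diagrams is a sum of many diagrams, so the resolution has to be found in a different way.

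\subsection{Results: Homology}

Fix a unit $A\in R$, and put $q=A^2$ and $\delta=-q-q^{-1}$. Let $\Sigma$ be a compact connected oriented surface with nonempty boundary, and let $r$ be the rank of $H=H_1(\Sigma;\Z)$. Choose an arc from the interior to a point $*\in\partial\Sigma$, and points $p_1,p_2,\dots$ in order along it.

The \emph{skein category} $\cS$ has objects $0,1,2,\dots$. The module $\cS(m,m')$ is spanned by framed tangles in $\Sigma\times[0,1]$ with endpoints $p_1,\dots,p_m$ at the bottom and $p_1,\dots,p_{m'}$ at the top. It is subject to the Kauffman relations: a crossing is $A$ times one smoothing plus $A^{-1}$ times the other, and a trivial loop is $\delta$. The composite $gf$ is $g$ stacked on $f$. The \emph{Temperley--Lieb algebras of $\Sigma$} are
$$\TL_n(\Sigma)=\cS(n,n).$$
Pushing a tangle away from the boundary and adding a vertical strand at $p_{n+1}$ defines $\iota\colon\TL_n(\Sigma)\to\TL_{n+1}(\Sigma)$.

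For the disc these are the usual algebras $\TL_n(\delta)$. For the annulus they are the affine Temperley--Lieb algebras \cite{GL}, which have the Jones annular algebras as quotients. For any surface, $\TL_0(\Sigma)$ is the Kauffman bracket skein algebra.

Let $I_n\subset\TL_n(\Sigma)$ be the ideal spanned by morphisms that factor through an object smaller than $n$. Present $\Sigma$ as a disc with $r$ bands, with cores $\alpha_1,\dots,\alpha_r$, and form the \emph{quantum torus}
$$\T=R\langle x_1^{\pm1},\dots,x_r^{\pm1}\rangle\big/\big(x_ix_j=q^{\langle\alpha_i,\alpha_j\rangle}x_jx_i\big).$$
Here $\langle\,,\rangle$ is the intersection form, whose overall sign is determined by the convention for crossings. From now on $M$ is a right $\T$-module and $N$ is a left $\T$-module.

\begin{theorem}\label{thm:iso}
For $n\geq2$ there are isomorphisms $\TL_n(\Sigma)/I_n\cong\T$, compatible with $\iota$. The resulting map
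$$\Tor^{\TL_n(\Sigma)}_d(M,N)\to\Tor^{\T}_d(M,N)$$
is bijective for $d\leq n-2$ and surjective for $d=n-1$.
\end{theorem}

Conjugation by the $x_i$ makes $M\otimes_RN$ a representation of $H$. By the Dold--Thom theorem, this is a local system on the infinite symmetric product $\mathrm{Sym}^\infty\Sigma\simeq K(H,1)$.

\begin{corollary}\label{cor:stab}
The map $\iota$ induces an isomorphism on $\Tor_d(M,N)$ for $d\leq n-2$. If $M$ or $N$ is flat over $R$, then in this range
$$\Tor^{\TL_n(\Sigma)}_d(M,N)\cong H_d(\mathrm{Sym}^\infty\Sigma;M\otimes_RN).$$
\end{corollary}

For instance, if $\Sigma$ is planar or $q=1$, then $\T=R[H]$ has a trivial module, and the stable value of $\Tor_d(\triv,\triv)$ is $\bigwedge^dR^r$.

\begin{theorem}\label{thm:odd}
Suppose that $n\geq2$, and that $n$ is odd or $\delta$ is invertible. Then the map of Theorem \ref{thm:iso} is bijective for $d\leq n-1$ and surjective for $d=n$. If also $n\geq r$, then it is bijective for all $d$.
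\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $n\geq2$. There are isomorphisms of $R$-modules as follows.
\begin{enumerate}
\item If $n$ is even and $n\geq r$, then $\Tor_{n-1}^{\TL_n(\Sigma)}(\T,\T)\cong(R/\delta)^{4^r}$.
\item If $n$ is odd or $\delta$ is invertible, and $n=r-1$, then $\Tor_n^{\TL_n(\Sigma)}(\T,\T)\cong\T$.
\end{enumerate}
\end{theorem}

Thus, when $\delta$ is not a unit, the ranges in Theorem \ref{thm:iso} and Corollary \ref{cor:stab} are best possible for every surface. The second part shows that neither the range nor the bound $n\geq r$ in Theorem \ref{thm:odd} can be improved in general. For the disc we recover the vanishing theorems of Boyd--Hepworth \cite{BH} and Sroka \cite{Sro}. The homology above the vanishing line in that case is the subject of \cite{BBRS}.

\subsection{Results: Skein algebras}

Skein algebras need not have finite global dimension: at $A=-1$ they are coordinate rings of character varieties, which are usually singular. Allowing enough strands removes the singularity. Let
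$$\cW_n(\Sigma)=\bigoplus_{\substack{0\leq j,j'\leq n\\ j\equiv j'\equiv n \bmod 2}}\cS(j,j').$$
This algebra is Morita equivalent to $\TL_n(\Sigma)$ if $n$ is odd or $\delta$ is invertible.

\begin{theorem}\label{thm:gldim}
Let $R$ be a field of characteristic other than $2$, let $A\in R^\times$ be arbitrary, and let $n\geq r-2$. Then $\cW_n(\Sigma)$ has finite global dimension. In particular, so does $\TL_n(\Sigma)$ if $n$ is odd or $\delta\neq0$.
\end{theorem}

For even $n$ the skein algebra is the corner of $\cW_n(\Sigma)$ at the object $0$. In this sense $\cW_n(\Sigma)$ is a noncommutative resolution of it. Each further pair of strands contributes one copy of $\T$, over any ring.

\begin{theorem}\label{thm:sod}
Suppose that $n\geq\max(r,2)$, and that $n$ is odd or $\delta$ is invertible. The category of perfect complexes over $\TL_n(\Sigma)$ has a semiorthogonal decomposition into those over $\TL_{n-2}(\Sigma)$ and over $\T$. Consequently
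$$K_*(\TL_n(\Sigma))\cong K_*(\TL_{n-2}(\Sigma))\oplus K_*(\T),$$
and likewise for Hochschild homology.
\end{theorem}

These two theorems are quantum counterparts of results of \v{S}penko and Van den Bergh \cite{SVdB17,SVdB21} on quotients by reductive groups in characteristic zero, applied to $\mathrm{SL}_2$ acting on $\mathrm{SL}_2^r$. See also \cite{BPT} for classical character stacks. We do not treat closed surfaces, and we leave Theorem \ref{thm:gldim} open in characteristic $2$.

\subsection{Methods}

As in \cite{Sro,Boy}, we fix $n$ and resolve the quotient algebra. Our main technical result is the following.

\begin{theorem}\label{thm:res}
For $n\geq2$, the right $\TL_n(\Sigma)$-module $\TL_n(\Sigma)/I_n$ has a resolution whose term in degree $d$ is
$$\cS\big(n,|n-2d|\big)^{\oplus b_d}.$$
Here $b_0=1$, and $b_d=0$ for $d>\max(n/2,r-1)$. If $n$ is even then $b_{n/2}=2^r$, and if $r=n+1$ then $b_n=1$.
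\end{theorem}

The number of strands falls as far as it can and then rises again. It stays below $n$ for $0<d<n$, which accounts for the gradient $1$. For the disc and the annulus only the falling half occurs, and its terms are counted by the innermost sets of \cite{Sro,Boy}.

To construct the resolution we realise $\cS$ as a category of equivariant modules over an algebra $\cL$. The bands of $\Sigma$ give a regular sequence of $r$ elements in $\cL$. We take its Koszul complex, and replace each term by a complex of representable functors using the cohomology of a quantum Borel subgroup.

Several ingredients come from earlier work. The complex is modelled on those of \cite{SVdB17}, and the use of the Borel subgroup is a form of parabolic restriction, as in \cite{JLSS}. The algebra $\cL$ is the stated skein algebra of \cite{Le,CL}, or the internal skein algebra of \cite{BBJ,GJS}; these are compared in \cite{Hai}. Proposition \ref{prop:internal} and the leading-term argument of Lemma \ref{lem:lead} are known in substance from these papers. We give proofs because we need them over an arbitrary ring. The quantum torus is a form of the Heisenberg quotient of the surface braid group used in \cite{BPS}.

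Section \ref{sec:alg} contains the algebra. Section \ref{sec:surf} applies it to surfaces and proves all the results above except Theorem \ref{thm:gldim}, which is proved in Section \ref{sec:gl}.

\section{Algebra}\label{sec:alg}

Unlabelled tensor products are over $R$, degrees are homological, and $0\in\N$. A \emph{module} over an $R$-linear category is a contravariant $R$-linear functor to $R$-modules, unless stated otherwise.

\subsection{Modules over the Borel subgroup}

Let $\Gamma$ be the $R$-algebra with basis $F^{(i)}$, $i\geq0$, and product $F^{(i)}F^{(j)}=\genfrac[]{0pt}{}{i+j}{i}F^{(i+j)}$, where the coefficient is the symmetric Gaussian binomial in $q$. A \emph{$B$-module} is a $\Z$-graded $R$-module $X=\bigoplus X_k$ with an action of $\Gamma$, such that $F^{(i)}X_k\subset X_{k-2i}$ and each element is killed by almost all $F^{(i)}$. We call $k$ the \emph{weight}. For $x$ of weight $k$, the action on a tensor product is
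$$F^{(l)}(x\otimes y)=\sum_{i+j=l}q^{j(i-k)}F^{(i)}x\otimes F^{(j)}y.$$
These are the comodules over the quantised coordinate ring of a Borel subgroup of $\mathrm{SL}_2$. Write $\chi_k$ for $R$ placed in weight $k$.

Let $J$ be the graded dual of $\Gamma$, a $B$-module with weights $0,2,4,\dots$. The tensor identity for comodules says that projection $J\to J_0=R$ identifies $\Hom_B(Y,J\otimes X)$ with the weight-preserving $R$-linear maps $Y\to X$. The modules $I^s=J\otimes(J/R)^{\otimes s}$ form an $R$-split coresolution of $R=\chi_0$. For a $B$-module $Y$ with a finite homogeneous basis, put
$$\RHom(Y,X)=\Hom_B(Y,I^\bullet\otimes X).$$
By the tensor identity, this complex is exact in each variable and commutes with filtered colimits in $X$. It lies in non-positive degrees, with homology $\Hom_B(Y,X)$ in degree $0$.

Let $V$ have basis $v_+,v_-$ of weights $1,-1$, with $F^{(1)}v_+=v_-$. We write $V^m$ for $V^{\otimes m}$, and often omit $\otimes$ between vectors. Define $B$-linear maps $\cupm\colon R\to V^2$ and $\capm\colon V^2\to R$ by
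$$\cupm(1)=v_+v_--q^{-1}v_-v_+,\qquad\capm(v_+v_-)=-q,\qquad\capm(v_-v_+)=1.$$
They satisfy the zigzag identities, and $\capm\circ\cupm=\delta$. Hence $m\mapsto V^m$ is a covariant functor $V^\bullet$ on the Temperley--Lieb category $\cT$. Moreover
\begin{equation}\label{eq:dual}
\RHom(V^m,X\otimes V)\cong\RHom(V^{m+1},X).
\end{equation}
The crossing $\sigma=A\cdot\id+A^{-1}\cupm\circ\capm$ acts by
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma(v_\pm v_\pm)=Av_\pm v_\pm,\qquad\sigma(v_+v_-)=A^{-1}v_-v_+,\\
\sigma(v_-v_+)=A^{-1}v_+v_-+(A-A^{-3})v_-v_+.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:weyl}
Let $X$ have weights $\geq-1$. Then $\RHom(V^m,X)$ has homology only in degree $0$. This homology has a finite filtration with one quotient $X_j$ for each walk in $\N$ from $0$ to $j$ with $m$ steps $\pm1$. If $X$ has weights $\geq m$, then evaluation at $v_+^{\otimes m}$ identifies it with $X_m$.
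\end{lemma}

\begin{proof}
For $j\geq0$ let $W(j)$ be generated by a vector $w$ of weight $j$, subject to $F^{(i)}w=0$ for $i>j$. These relations have weight at most $-j-2$, while $I^s\otimes X$ has weights $\geq-1$. So $\RHom(W(j),X)=(I^\bullet\otimes X)_j\simeq X_j$.

In $W(j)\otimes V$ we have
\begin{align*}
F^{(i)}(w\otimes v_+)&=F^{(i)}w\otimes v_++q^{i-1-j}F^{(i-1)}w\otimes v_-,\\
F^{(i)}(w\otimes v_-)&=F^{(i)}w\otimes v_-.
\end{align*}
Thus $w\otimes v_+$ generates a copy of $W(j+1)$, with quotient $W(j-1)$, where $W(-1)=0$. By induction $V^m$ has a filtration with one quotient $W(j)$ for each walk ending at $j$. Its first term is the copy of $W(m)$ generated by $v_+^{\otimes m}$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:SW}
The map $\cT(m,m')\to\Hom_B(V^m,V^{m'})$ is an isomorphism.
\end{lemma}

\begin{proof}
By duality we may take $m'=0$. By Lemma \ref{lem:weyl}, both sides are free of the same finite rank. A diagram takes a unit value on the tensor with $v_+$ at the left end and $v_-$ at the right end of each arc. It vanishes on all lexicographically larger tensors, where $+>-$. Distinct diagrams give distinct tensors, so $\cT(m,0)\to\Hom_R(V^m,R)$ is a split injection. The map in question is therefore a split injection too, and hence is bijective.
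\end{proof}

Let $\nabla(j)$ be the quotient of $V^j$ by the images of all cups. It is the degree $j$ part of the quantum plane $v_-v_+=qv_+v_-$, so it has basis $v_+^uv_-^{j-u}$ for $0\leq u\leq j$. The map $\id\otimes\cupm$ gives, for $j\geq1$, an exact sequence
\begin{equation}\label{eq:CG}
0\to\nabla(j-1)\to\nabla(j)\otimes V\to\nabla(j+1)\to0.
\end{equation}
Call a module $\nabla(j_1)\otimes\dots\otimes\nabla(j_s)$ a \emph{$\nabla$-product}. It is a quotient of $V^l$, where $l=\sum j_p$, and the $l$ tensor factors fall into $s$ \emph{blocks}. Write $h(X)$ for the $\cT$-module $\Hom_B(V^\bullet,X)$.

\begin{lemma}\label{lem:good}
Let $X$ be a $\nabla$-product as above.
\begin{enumerate}
\item For all $m$, the complex $\RHom(V^m,X)$ has homology only in degree $0$, and $\RHom(V^m,\chi_{-1}\otimes X)$ is acyclic.
\item The module $h(X)$ is the quotient of $\cT(-,l)$ by the diagrams with a cup inside a block.
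\item The natural map $h(X)\Lt_\cT V^\bullet\to X$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $\sum\max(j_p-1,0)$. If this is zero then $X=V^l$. In that case (1) follows from \eqref{eq:dual} and Lemma \ref{lem:weyl}, and (2) and (3) follow from Lemma \ref{lem:SW}.

Otherwise, \eqref{eq:CG} gives an exact sequence $0\to X'\to X''\to X\to0$ in which the lemma holds for $X'$ and $X''$. This proves (1), and shows that $h$ preserves the exact sequence. Part (3) follows. So does (2), since $X'\to X''$ inserts the one cup that lies inside a block of $X$ but not inside a block of $X''$.
\end{proof}

\subsection{The resolution}

A \emph{$B$-algebra} is a $B$-module with a $B$-linear associative product and unit.

\begin{definition}\label{def:adm}
A $B$-algebra $\cL$ with elements $c_1,\dots,c_r$ of weight $-2$ is \emph{admissible} if the following hold. Write $Z^j=\cL/(c_1\cL+\dots+c_j\cL)$ and $Z=Z^r$.
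\begin{enumerate}
\item $\cL$ is the union of an increasing sequence of $B$-submodules, starting at $0$, whose successive quotients are $\nabla$-products.
\item The $c_i$ are killed by $F^{(l)}$ for $l>0$, and commute up to units of $R$.
\item Left multiplication by $c_{j+1}$ is injective on $Z^j$ for each $j<r$.
\item $Z$ has weights $\geq0$.
\end{enumerate}
\end{definition}

Fix such an algebra. By an \emph{$\cL$-module} we mean a $B$-module with a $B$-linear right action of $\cL$, and maps are to respect both structures. Let $\cS_\cL$ be the category with objects $\N$ and morphisms
$$\cS_\cL(m,m')=\Hom_\cL(V^m\otimes\cL,V^{m'}\otimes\cL)=\Hom_B(V^m,V^{m'}\otimes\cL).$$
Let $P_j=\cS_\cL(-,j)$, a projective $\cS_\cL$-module. An $\cL$-module $X$ determines a complex of $\cS_\cL$-modules
$$\Phi(X)\colon m\mapsto\Hom_\cL(V^m\otimes\cL,I^\bullet\otimes X)=\RHom(V^m,X),$$
and $\Phi$ is exact.

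\begin{lemma}\label{lem:line}
The complex $\Phi(\chi_{-1}\otimes\cL)$ is acyclic. For $l\geq0$, the complexes $\Phi(\chi_l\otimes\cL)$ and $\Phi(\chi_{-l-2}\otimes\cL)$ are each quasi-isomorphic to a complex consisting of $\binom{l-i}{i}$ copies of $P_{l-2i}$ for each $0\leq i\leq l/2$. These copies lie in degree $i$ in the first case, and in degree $-1-i$ in the second.
\end{lemma}

\begin{proof}
Put $E_{k,j}=\Phi(\chi_k\otimes V^j\otimes\cL)$. Since $V^j\otimes\cL$ is filtered by $\nabla$-products, Lemma \ref{lem:good} gives $E_{0,j}\simeq P_j$ and $E_{-1,j}\simeq0$. The exact sequence $0\to\chi_{k-1}\to\chi_k\otimes V\to\chi_{k+1}\to0$ gives triangles
$$E_{k-1,j}\to E_{k,j+1}\to E_{k+1,j}\to E_{k-1,j}[1].$$
In particular $E_{-2,j}\simeq P_j[-1]$.

A morphism in the derived category between bounded complexes of projectives is represented by a chain map. So we may form each $E_{k,j}$ as a mapping cone, inducting upwards from $k=-1,0$ and downwards from $k=-1,-2$. By Pascal's rule, $E_{l,j}$ and $E_{-l-2,j}$ have $\binom{l-i}{i}$ copies of $P_{l+j-2i}$, in degrees $i$ and $-1-i$ respectively. Now take $j=0$.
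\end{proof}

\begin{proposition}\label{prop:res}
Let $k\geq1$, and let $\Delta_k$ be the $\cS_\cL$-module $\Hom_B(V^\bullet,\chi_k\otimes Z)$. Then $\Delta_k(m)=0$ for $m<k$, and evaluation at $v_+^{\otimes k}$ gives $\Delta_k(k)\cong Z_0$. Moreover $\Delta_k$ has a projective resolution $C_*$ with
$$C_d=P_{|k-2d|}^{\oplus b_d}.$$
Here $b_0=1$, and $b_d=0$ for $d>\max(k/2,r-1)$. If $k$ is even then $b_{k/2}=2^r$, and if $r=k+1$ then $b_k=1$.
\end{proposition}

\begin{proof}
The weights of $\chi_k\otimes Z$ are at least $k$. So Lemma \ref{lem:weyl} gives the values of $\Delta_k$, and shows that $\Phi(\chi_k\otimes Z)\simeq\Delta_k$.

By (2) and (3) of Definition \ref{def:adm}, left multiplication by $c_{j+1}$ gives exact sequences of $\cL$-modules
$$0\to\chi_{l-2}\otimes Z^j\to\chi_l\otimes Z^j\to\chi_l\otimes Z^{j+1}\to0.$$
Take iterated mapping cones, starting from the complexes of Lemma \ref{lem:line}. We obtain a complex of projectives $C_*\simeq\Delta_k$ whose terms are those of
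$$\bigoplus_{p=0}^r\Phi(\chi_{k-2p}\otimes\cL)[p]^{\oplus\binom rp}.$$
There are two kinds of term.
\begin{itemize}
\item If $k-2p=l\geq0$, then $P_{l-2i}$ occurs in degree $d=p+i$. Here $l-2i=k-2d$ and $0\leq d\leq k/2$.
\item If $k-2p=-l-2\leq-2$, then $P_{l-2i}$ occurs in degree $d=p-1-i$. Here $l-2i=2d-k$ and $k/2\leq d\leq r-1$.
\end{itemize}
Degree $0$ arises only from $p=i=0$. If $k$ is even, each of the $2^r$ summands contains $P_0$ exactly once. If $r=k+1$, degree $k$ arises only from $p=r$ and $i=0$.
\end{proof}

\subsection{The stable isomorphism}

The following change of rings argument is standard; compare \cite[Section 2.2]{Boy}.

\begin{lemma}\label{lem:change}
Let $\Lambda\to Q$ be a surjection of algebras with $\Tor_d^\Lambda(Q,Q)=0$ for $0<d\leq s$. For a right $Q$-module $M$ and a left $Q$-module $N$, the map $\Tor^\Lambda_d(M,N)\to\Tor^Q_d(M,N)$ is bijective for $d\leq s$ and surjective for $d=s+1$.
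\end{lemma}

\begin{proof}
The map is induced by applying $M\Lt_Q-\Lt_QN$ to the multiplication $Q\Lt_\Lambda Q\to Q$. The fibre of the multiplication has homology only in degrees $\geq s+1$, and derived tensor product with modules preserves this property.
\end{proof}

\section{Temperley--Lieb algebras of surfaces}\label{sec:surf}

In this section we construct an admissible algebra $\cL$ with $\cS\cong\cS_\cL$, identify $Z_0$ with $\T$, and compute $\Tor(\T,\T)$.

\subsection{The algebra of a surface}

Let $\Sk(m)$ be the skein module of framed tangles in $\Sigma\times[0,1]$ with $m$ endpoints on the segment $\{*\}\times[0,1]$. To draw diagrams on $\Sigma$, we rotate this segment to an interval of $\partial\Sigma$, with higher endpoints further to the left. Then $\Sk(m)$ is free on the isotopy classes of crossingless diagrams without contractible loops \cite{Prz}.

Gluing planar diagrams along the interval makes $\Sk$ a $\cT$-module, and we write the action as $f\circ D$. Stacking $f$ above $f'$ gives an associative product $ff'\in\Sk(m+m')$, natural in both variables. We fix the convention that $\sigma$ is the crossing in which the strand starting on the left, at the interval, passes over. The other convention replaces $A$ by $A^{-1}$.

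Take the bands of $\Sigma$ to be attached away from the interval, and number their ends $p=1,\dots,2r$ from left to right. For $\nu\in\N^r$, let $|\nu|=\sum\nu_i$, and let $\phi_\nu\in\Sk(2|\nu|)$ consist of $\nu_i$ parallel arcs through the $i$th band, for each $i$. Its endpoints form $2r$ blocks. If $p$ is an end of band $i$, then block $p$ has size $\nu(p)=\nu_i$. Put
$$\nabla_\nu=\nabla(\nu(1))\otimes\dots\otimes\nabla(\nu(2r)).$$
We will use the following \emph{sliding relation}. Composing $\phi_\nu$ with a cup inside a block of band $i$ gives $\phi_{\nu-2e_i}$ composed with a cap, in the corresponding place at the other end of that band. Here $e_i$ is the $i$th basis vector of $\N^r$.

Define
$$\cL=\Sk\otimes_\cT V^\bullet.$$
This is spanned by symbols $f(x)$, for $f\in\Sk(m)$ and $x\in V^m$, subject to bilinearity and $(f\circ D)(x)=f(Dx)$. It is a $B$-algebra, with product $f(x)f'(x')=(ff')(x\otimes x')$.

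\begin{proposition}\label{prop:internal}
The module $\cL$ has an exhaustive increasing filtration whose quotients are the $\nabla_\nu$, each induced by $\phi_\nu$. There is an isomorphism $\cS\cong\cS_\cL$, under which $\iota$ becomes $\id_V\otimes-$.
\end{proposition}

\begin{proof}
Put a basis diagram of $\Sk(m)$ in minimal position with respect to the cocores of the bands. By the bigon criterion, this expresses it uniquely as $\phi_\nu\circ D$, where $D$ has no cup inside a block. List the $\nu$ in order of increasing $|\nu|$. By the sliding relation, initial segments of the list span $\cT$-submodules of $\Sk$. By Lemma \ref{lem:good}(2), the successive quotients are the $h(\nabla_\nu)$.

By Lemma \ref{lem:good}(3), tensoring with $V^\bullet$ gives a filtration of $\cL$ with quotients $\nabla_\nu$. By Lemma \ref{lem:good}(1), applying $h$ to this gives a filtration of $h(\cL)$ with quotients $h(\nabla_\nu)$. The natural map $\Sk\to h(\cL)$ is an isomorphism on quotients, so
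$$\Sk(m)\cong\Hom_B(V^m,\cL).$$

Slide the endpoints of a tangle along the marked arcs in the top and bottom surfaces, and onto $\{*\}\times[0,1]$. This identifies $\cS(m,m')$ with $\Sk(m'+m)$. The composite of $g$ with $f$ becomes the product $gf$, with the two middle groups of endpoints joined by nested arcs. The map $\iota$ inserts a trivial arc between the top and bottom endpoints.

Let $\cupm_{m'}\colon R\to V^{m'}\otimes V^{m'}$ be given by nested cups. For $f\in\Sk(m'+m)$ put
$$\hat f=(\id\otimes f)(\cupm_{m'}\otimes\id)\colon V^m\to V^{m'}\otimes\cL.$$
By the zigzag identities, $f\mapsto\hat f$ is a bijection onto $\cS_\cL(m,m')$. Substituting the descriptions above shows that it preserves composition and takes $\iota(f)$ to $\id_V\otimes\hat f$.
\end{proof}

\subsection{Leading terms}

By Proposition \ref{prop:internal}, $\cL$ has a basis
$$y_{\nu,u}=\phi_\nu\Big(\bigotimes_{p=1}^{2r}v_+^{u_p}v_-^{\nu(p)-u_p}\Big),\qquad0\leq u_p\leq\nu(p).$$
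For a basis tensor whose factors are assigned to blocks, let $\omega$ be the sum of $2r+1-p$ over its factors $v_+$, where $p$ is the block of the factor. Give $y_{\nu,u}$ the \emph{degree} $(|\nu|,\omega)\in\N^2$, and order degrees lexicographically. An element has \emph{leading index} $(\nu,u)$ if it is a unit multiple of $y_{\nu,u}$ plus terms of smaller degree.

\begin{lemma}\label{lem:lead}
Leading indices add under multiplication.
\end{lemma}

\begin{proof}
Draw $\phi_\nu$ above $\phi_{\nu'}$, with its strands on the outer side of each band. We find
\begin{equation}\label{eq:prod}
\phi_\nu\phi_{\nu'}=\phi_{\nu+\nu'}\circ\beta''\beta',
\end{equation}
where $\beta'$ and $\beta''$ are products of crossings $\sigma$. The braid $\beta'$ shuffles the two sets of strands into blocks, with those of $\phi_\nu$ on the left of each block. The braid $\beta''$ exchanges the two sets within the right-hand block of each band.

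Assign each strand to the block in which it ends. Every crossing of $\beta'$ involves two different blocks, and its left output belongs to the earlier one. By \eqref{eq:sigma} it acts as a unit times the transposition, plus possibly a term in which a $v_+$ has moved to the later block. That term has smaller $\omega$.

By the sliding relation, cups inside a block vanish modulo terms with smaller $|\nu|$. Modulo such terms, each crossing of $\beta''$ acts as $A$, and the factors in a block may be sorted at the cost of a unit. Thus $y_{\nu,u}y_{\nu',u'}$ has leading index $(\nu+\nu',u+u')$. The general case follows because addition respects the order on degrees.
\end{proof}

Write $\alpha_i$ also for $\phi_{e_i}\in\Sk(2)=\TL_1(\Sigma)$. This is a framed braid running once through band $i$, so it is invertible. Its inverse runs the other way, and is a unit multiple of $\alpha_i\circ\sigma$. Define
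$$c_i=\alpha_i(v_-v_-),\quad a_i=\alpha_i(v_-v_+),\quad d_i=\alpha_i^{-1}(v_-v_+),\quad b_i=\alpha_i(v_+v_+).$$
Their weights are $-2,0,0,2$. They have leading indices with $\nu=e_i$. The entries of $u$ at the two ends of band $i$ are $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$ respectively; for $d_i$ this follows from \eqref{eq:sigma}. For $\lambda\in\Z^r$, let $z^\lambda$ be the ordered product whose $i$th factor is $a_i^{\lambda_i}$ if $\lambda_i\geq0$, and $d_i^{-\lambda_i}$ otherwise.

\begin{lemma}\label{lem:PBW}
The ordered monomials $c^\kappa z^\lambda b^\mu$, with $\kappa,\mu\in\N^r$ and $\lambda\in\Z^r$, form a basis of $\cL$. The algebra $\cL$ is admissible, and the $z^\lambda$ form a basis of $Z_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lead}, each index $(\nu,u)$ is the leading index of exactly one such monomial. Indeed, if $u$ has entries $s,s'$ at the left and right ends of band $i$, we must take
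$$\kappa_i=\nu_i-\max(s,s'),\qquad\lambda_i=s'-s,\qquad\mu_i=\min(s,s').$$
The degrees are well-ordered, so the monomials form a basis.

Condition (1) of Definition \ref{def:adm} is part of Proposition \ref{prop:internal}. Condition (2) follows from \eqref{eq:prod}, since $v_-v_-$ is killed by $F^{(l)}$ for $l>0$ and is an eigenvector of $\sigma$. Hence $Z^j$ has a basis of the monomials with $\kappa_1=\dots=\kappa_j=0$, which gives (3). Finally $Z$ has basis $z^\lambda b^\mu$, of weight $2|\mu|$.
\end{proof}

\subsection{The quantum torus}

Since $Z$ has no negative weights, $\sum c_i\cL$ is the right ideal generated by all elements of negative weight. Its weight zero part is a two-sided ideal of $\cL_0$, so $Z_0$ is an algebra.

For $f\in\TL_n(\Sigma)$, write $\hat f(v_s)=\sum_{s'}v_{s'}\otimes f_{s's}$, where $s,s'\in\{+,-\}^n$. Denote the constant sequence $(+,\dots,+)$ by $+$, and let
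$$\theta_n(f)\in Z_0$$
be the class of $f_{++}$. We have $(gf)_{++}=\sum_sg_{+s}f_{s+}$, and $g_{+s}$ has negative weight unless $s=+$. So $\theta_n$ is an algebra map. By Proposition \ref{prop:internal}, $\theta_{n+1}\iota=\theta_n$.

\begin{lemma}\label{lem:torus}
There is an isomorphism $\T\cong Z_0$ taking $x_i$ to $\theta_1(\alpha_i)$. The map $\theta_n$ is surjective for $n\geq1$.
\end{lemma}

\begin{proof}
By the formula for $\hat f$, we have $\theta_1(\alpha_i)=a_i$ and $\theta_1(\alpha_i^{-1})=d_i$. So $a_i$ and $d_i$ are inverse in $Z_0$. By Lemma \ref{lem:PBW}, the ordered Laurent monomials in the $a_i$ form a basis of $Z_0$. This gives surjectivity, and it remains to check the commutation relations.

Trivialise the tangent bundle of $\Sigma$ in order to frame braids. A change of framing multiplies a braid by a scalar, so it does not affect commutators. Consider the two-strand pure braids $g=\iota(\alpha_i)$ and $g'=\sigma\iota(\alpha_j)\sigma^{-1}$. Since $\theta_2(\sigma)=A$, their images are $a_i$ and $a_j$. In $g$ the first point follows $\alpha_i$, and in $g'$ the second follows $\alpha_j$.

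Letting the two points move independently along transverse representatives gives a map from a torus to $\Sigma\times\Sigma$. It meets the diagonal once for each intersection of the loops. Delete these points from the torus. This expresses the commutator of $g$ and $g'$ as a product of conjugates of $\sigma^{\pm2}$, with the signs of the intersections. The choice of representatives changes $g$ and $g'$ only by such conjugates, whose images are scalars. Applying $\theta_2$ gives $a_ia_j=q^{\langle\alpha_i,\alpha_j\rangle}a_ja_i$.
\end{proof}

\begin{lemma}\label{lem:kernel}
For $n\geq2$ the kernel of $\theta_n$ is $I_n$, and $\Delta_n(n)\cong\T$ as right $\TL_n(\Sigma)$-modules.
\end{lemma}

\begin{proof}
An element $\psi\in\Delta_n(n)$ kills $v_s$ for $s\neq+$, by weight. So under $\Delta_n(n)\cong Z_0$, a morphism $f$ acts by right multiplication by $\theta_n(f)$. Since $\Delta_n$ vanishes on smaller objects, $I_n\subset\ker\theta_n$.

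By Proposition \ref{prop:res}, $\Delta_n$ is the cokernel of a map $P_{n-2}^{\oplus b_1}\to P_n$. So $\Delta_n(n)$ has a generator whose annihilator lies in $I_n$. That annihilator contains $\ker\theta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Evaluate the resolution of Proposition \ref{prop:res}, with $k=n$, at the object $n$, and apply Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Homology}

Fix $n\geq2$, and write $\Lambda=\TL_n(\Sigma)$. By the zigzag identity, an object $j>0$ is a retract of $j+2$. The same is true of $j=0$ if $\delta$ is invertible. If $j$ is a retract of $n$, with associated idempotent $\epsilon_j\in\Lambda$, then
$$\cS(n,j)\cong\epsilon_j\Lambda,\qquad\cS(j,n)\cong\Lambda\epsilon_j.$$
These modules are projective, and $\epsilon_j\in I_n$ if $j<n$. The object $0$ needs separate treatment in general.

\begin{lemma}\label{lem:zero}
Let $n$ be even and let $U=\cS(n,0)$. Then $\Tor^\Lambda_s(U,\T)=0$ for $s<n/2-1$, and $\Tor^\Lambda_{n/2-1}(U,\T)\cong(R/\delta)^{2^r}$.
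\end{lemma}

\begin{proof}
Reflection in $\Sigma\times\{1/2\}$ identifies $\cS^{\mathrm{op}}$ with the skein category at parameter $A^{-1}$, and preserves $I_n$. Apply Proposition \ref{prop:res} and Lemma \ref{lem:kernel} at that parameter. We get a complex of covariant functors
$$C'_d=\cS(|n-2d|,-)^{\oplus b_d}$$
such that $C'(n)$ resolves the left module $\Lambda/I_n=\T$, and $C'(0)$ is acyclic. Let $K$ be the cone of the composition map $U\Lt_\Lambda C'(n)\to C'(0)$. Then $K\simeq(U\Lt_\Lambda\T)[1]$.

Filter $K$ by $d$. The $d$th quotient is a sum of $b_d$ copies of $K_j[d]$, where $j=|n-2d|$ and
$$K_j=\mathrm{cone}\big(U\Lt_\Lambda\cS(j,n)\to\cS(j,0)\big).$$
Each $K_j$ has homology in non-negative degrees. For $0<j\leq n$ it is acyclic, since $U\otimes_\Lambda\Lambda\epsilon_j=U\epsilon_j=\cS(j,0)$. So only $d=n/2$ and $d\geq n+1$ contribute. Hence $H_s(K)=0$ for $s<n/2$, and $H_{n/2}(K)\cong H_0(K_0)^{2^r}$.

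Now $H_0(K_0)$ is the quotient of $\cS(0,0)$ by the morphisms factoring through $n$. Such morphisms are combinations of nonempty links. Conversely, every nonempty link factors through $2$, as one sees by pulling a small piece to the top, and hence it factors through $n$. The nonempty links span $R\delta\cdot\emptyset$ together with all nonempty basis diagrams. Thus $H_0(K_0)\cong R/\delta$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:iso}, \ref{thm:odd} and \ref{thm:sharp}]
The isomorphisms $\Lambda/I_n\cong\T$ are given by Lemmas \ref{lem:torus} and \ref{lem:kernel}. The resolution of Theorem \ref{thm:res} gives a spectral sequence
$$E^1_{d,s}=\Tor_s^\Lambda\big(\cS(n,|n-2d|),\T\big)^{\oplus b_d}\Longrightarrow\Tor^\Lambda_{d+s}(\T,\T).$$
The column $d=0$ is $\T$, concentrated in $s=0$. It survives, because $\Tor_0^\Lambda(\T,\T)=\T$. A column with $0<d<n$ vanishes whenever $j=|n-2d|$ is a retract of $n$, because $\epsilon_j\T=0$. If $r\leq n$, then the columns with $d\geq n$ vanish too.

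Suppose that $n$ is odd or $\delta$ is invertible. Then all columns with $0<d<n$ vanish. So $\Tor_d^\Lambda(\T,\T)=0$ for $0<d<n$, and for all $d>0$ if $r\leq n$. Lemma \ref{lem:change} now gives Theorem \ref{thm:odd}. If $r=n+1$, the only nonzero entry outside column $0$ is $E^1_{n,0}=\T$. This gives Theorem \ref{thm:sharp}(2).

Suppose that $n$ is even. The only column with $0<d<n$ that can be nonzero is
$$E^1_{n/2,s}=\Tor_s^\Lambda(U,\T)^{\oplus2^r}.$$
By Lemma \ref{lem:zero}, it vanishes below total degree $n-1$, and is $(R/\delta)^{4^r}$ in that degree. So $\Tor_d^\Lambda(\T,\T)=0$ for $0<d<n-1$, and Lemma \ref{lem:change} completes the proof of Theorem \ref{thm:iso}. If $r\leq n$, no differential can affect this column, which gives Theorem \ref{thm:sharp}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
The first claim follows from Theorem \ref{thm:iso} and $\theta_{n+1}\iota=\theta_n$. Under the flatness hypothesis, $\Tor^\T_*(M,N)$ is the Hochschild homology of $\T$ with coefficients in $N\otimes M$. Since $\T$ is a twisted group algebra of $H$, this is the group homology of $H$ with the conjugation action.
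\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sod}]
Let $\epsilon=\epsilon_{n-2}$, so that $\epsilon\Lambda\epsilon\cong\TL_{n-2}(\Sigma)$. The resolution of Theorem \ref{thm:res} has length less than $n$. It has $\Lambda$ in degree $0$, and its other terms are finite sums of summands of $\epsilon\Lambda$. So $\T$ is perfect, and $\T$ and $\epsilon\Lambda$ together generate all perfect complexes. We have $\RHom_\Lambda(\epsilon\Lambda,\T)=\T\epsilon=0$. The resolution then gives $\RHom_\Lambda(\T,\T)\simeq\T$, while $\RHom_\Lambda(\epsilon\Lambda,\epsilon\Lambda)\simeq\epsilon\Lambda\epsilon$. This is the required decomposition. Both $K$-theory and Hochschild homology are additive on semiorthogonal decompositions.
\end{proof}

\section{Global dimension}\label{sec:gl}

In this section $R$ is a field. We pass to a graded version of $\cS$, where global dimension can be tested on finitely many modules.

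Let $\cL^{\leq\nu}$ be the image of $\phi_\nu\colon V^{2|\nu|}\to\cL$. By the sliding relation and the surjectivity of $\capm$, it has a basis of those $y_{\nu',u}$ with $\nu-\nu'\in2\N^r$. The braids in \eqref{eq:prod} are invertible, so $\cL^{\leq\nu}\cL^{\leq\nu'}=\cL^{\leq\nu+\nu'}$. Hence
$$\widetilde\cL=\bigoplus_{\nu\in\N^r}\cL^{\leq\nu}t^\nu\subset\cL[t_1,\dots,t_r]$$
is a connected graded $B$-algebra, generated by the $4r$ elements
$$g_i^{\varepsilon\eta}=\alpha_i(v_\varepsilon v_\eta)t_i,\qquad\varepsilon,\eta\in\{+,-\}.$$
Counting bases gives $\dim\cL^{\leq\nu}=\prod_i\binom{\nu_i+3}{3}$. So $\widetilde\cL$ has the Hilbert series of a polynomial ring on these generators.

The algebra $\widetilde\cL$ is admissible, with elements $c_it_i$. Indeed, each $\cL^{\leq\nu}$ is filtered by $\nabla$-products. The proof of Lemma \ref{lem:PBW}, applied within each $\cL^{\leq\nu}$, gives the basis $(ct)^\kappa(zt)^\lambda(bt)^\mu t^{2\rho}$ with $\rho\in\N^r$, where each letter with index $i$ is multiplied by $t_i$. The other conditions follow as before.

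\begin{lemma}\label{lem:finiteTor}
The groups $\Tor_*^{\widetilde\cL}(R,R)$ vanish in total $t$-degree greater than $4r$.
\end{lemma}

\begin{proof}
Give $g_i^{\varepsilon\eta}$ the value $(\omega,\tau)\in\N^2$, where $\omega$ is as in Section \ref{sec:surf}, and $\tau$ is $1$ if $\varepsilon=\eta$ and $0$ otherwise. Filter $\widetilde\cL$ by the total value of words in the generators, ordered lexicographically. We claim that the generators commute up to units in the associated graded algebra.

In \eqref{eq:prod}, the braid $\beta'$ is triangular with respect to $\omega$, and $\beta''$ is invertible and preserves $\omega$. So for each $w$, the products of two generators with $\omega<w$ span the same space as the elements $\phi_{e_i+e_j}(v)t_it_j$, for basis tensors $v$ with $\omega<w$. Consider two generators whose product has $\omega=w$, and work modulo this space.

If they belong to different bands, their products in the two orders are unit multiples of the same element $\phi_{e_i+e_j}(v)t_it_j$.

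If both belong to band $i$, put $\psi(x,x')=\phi_{2e_i}(x\otimes\sigma x')t_i^2$ for $x,x'\in V^2$. By \eqref{eq:prod}, the product $g_i^{\varepsilon\eta}g_i^{\varepsilon'\eta'}$ is congruent to a unit multiple of
$$[\varepsilon\eta\,|\,\varepsilon'\eta']=\psi(v_\varepsilon v_{\varepsilon'},v_\eta v_{\eta'}).$$
By the sliding relation, applying $\cupm\circ\capm$ at either end of the band has the same effect. The same is then true of $\sigma$, so $\psi(\sigma x,x')=\psi(x,\sigma x')$. Substituting \eqref{eq:sigma} gives the quantum matrix relations
\begin{gather*}
[{-}\eta\,|\,{+}\eta]=q\,[{+}\eta\,|\,{-}\eta],\qquad[\varepsilon{-}\,|\,\varepsilon{+}]=q\,[\varepsilon{+}\,|\,\varepsilon{-}],\qquad[{-}{+}\,|\,{+}{-}]=[{+}{-}\,|\,{-}{+}],\\
[{-}{-}\,|\,{+}{+}]=[{+}{+}\,|\,{-}{-}]+(q-q^{-1})[{+}{-}\,|\,{-}{+}].
\end{gather*}
The last term has smaller $\tau$ than the others in its equation. This proves the claim.

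The associated graded algebra is therefore a quotient of a skew polynomial ring on $4r$ generators. It has the same Hilbert series, so it is that ring. By the Koszul resolution, its $\Tor$ vanishes in $t$-degree above $4r$. The filtration is finite in each $t$-degree, so the same holds for $\widetilde\cL$, by filtering the bar complex.
\end{proof}

Fix $n\geq r-2$, and write $\cW=\cW_n(\Sigma)$. Define $\widetilde\cW$ in the same way from the category $\cS_{\widetilde\cL}$. It is an $\N^r$-graded subalgebra of $\cW[t_1,\dots,t_r]$, finite-dimensional in each degree. By Lemma \ref{lem:SW}, its degree zero part $\widetilde\cW_0$ is $\cW_n(\text{disc})$.

\begin{lemma}\label{lem:finitepd}
Every finite-dimensional right $\widetilde\cW_0$-module has finite projective dimension over $\widetilde\cW$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:alg} for the algebra $\widetilde\cL$. Call a complex of $\cS_{\widetilde\cL}$-modules \emph{small} if its restriction to $\widetilde\cW$ is perfect. This property is preserved by shifts and cones.

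First, every $P_k$ is small. Its restriction is zero if $k\not\equiv n$ modulo $2$, and otherwise is projective if $k\leq n$. In the remaining case $k\geq n+2\geq r$. Then the resolution of $\Delta_k$ has $P_k$ in degree $0$, and only $P_j$ with $j<k$ in other degrees. Since $\Delta_k$ restricts to zero, $P_k$ is small by induction.

By Lemma \ref{lem:line}, every $\Phi(\chi_k\otimes\widetilde\cL)$ is small. Filtering by weight shows that $\Phi(X\otimes\widetilde\cL)$ is small for every finite-dimensional $B$-module $X$.

Let $\widetilde\cL_+$ be the augmentation ideal. The bar resolution $\widetilde\cL_+^{\otimes\bullet}\otimes\widetilde\cL$ of $R$ is a complex of $\widetilde\cL$-modules. Filter it by the total $t$-degree of $\widetilde\cL_+^{\otimes\bullet}$. By Lemma \ref{lem:finiteTor}, the quotients beyond degree $4r$ are acyclic. So $R$ is resolved by a bounded complex of modules $X\otimes\widetilde\cL$ with $X$ finite-dimensional. Tensor on the left with $V^j$ and apply $\Phi$. We find that $\Phi(V^j)\simeq\cT(-,j)$ is small. Thus $\widetilde\cW_0$ has finite projective dimension over $\widetilde\cW$.

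It remains to recall that $\widetilde\cW_0$ has finite global dimension. For the disc, Proposition \ref{prop:res} gives finite projective resolutions over $\widetilde\cW_0$ of the modules $\Delta_k$ with $k\leq n$, where we put $\Delta_0=P_0$. A finite-dimensional module vanishing on objects below $k$ receives a map from a finite sum of copies of $\Delta_k$ that is bijective at $k$. Its kernel and cokernel vanish on objects up to $k$, so downward induction on $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gldim}]
Let $S$ be the quotient of $\widetilde\cW_0$ by its radical. By Lemma \ref{lem:finitepd}, it has finite projective dimension $D$ as a right $\widetilde\cW$-module. Graded $\widetilde\cW$-modules that are bounded below have minimal projective resolutions, whose length is detected by $\Tor$ against $S$. So all such left modules have projective dimension at most $D$. This includes $S$, so the same bound holds for right modules.

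Intersection numbers with the cocores, taken modulo $2$, grade $\cW$ by the group $G=(\Z/2)^r$. The $t_i^2$ are central in $\widetilde\cW$, and setting them equal to $1$ recovers $\cW$. On $\Z^r$-graded modules this operation is exact, since it is a direct limit along multiplication by the $t_i^2$.

Let $X$ be any $\cW$-module, on either side. The graded $\widetilde\cW$-module $X[t_1,\dots,t_r]$ has a graded projective resolution of length at most $D$. Setting $t_i^2=1$ gives a projective resolution over $\cW$ of $X\otimes R[G]$, on which an element $w$ of degree $\gamma\in G$ acts as $w\otimes\gamma$. Since $2$ is invertible, the map
$$x\mapsto2^{-r}\sum_{\gamma\in G}x\otimes\gamma$$
embeds $X$ as a $\cW$-linear summand. Hence $X$ has projective dimension at most $D$.

Finally, if $n$ is odd or $\delta\neq0$, then every object used to define $\cW$ is a retract of $n$. So $\cW$ is Morita equivalent to $\TL_n(\Sigma)$.
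\end{proof}

\end{document}
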